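\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\newcommand{\modr}{{\operatorname{\mathsf{mod--}}}}
\newcommand{\contra}{{\operatorname{\mathsf{--contra}}}}
\newcommand{\discr}{{\operatorname{\mathsf{discr--}}}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\rop}{{\mathrm{op}}}
\newcommand{\B}{\mathfrak B}
\newcommand{\HH}{\mathfrak H}
\newcommand{\I}{\mathfrak I}
\newcommand{\J}{\mathfrak J}
\newcommand{\R}{\mathfrak R}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sS}{\mathsf S}
\newcommand{\plim}{\varprojlim\nolimits}
\newcommand{\ilim}{\varinjlim\nolimits}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
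\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Categories of discrete modules and the Bass theorem]
{Grothendieck categories of discrete modules and the range of
the topological Bass theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Grothendieck category with generators of type
$\FP_\infty$ is equivalent to the category of discrete modules over
a right linear topological ring, and even to a localizing subcategory
of a module category. This removes the chain conditions from
the representation theorems of Gabriel and Roos.
We then consider the topological version of Bass' Theorem~P conjectured
by Positselski and \v S\v tov\'\i\v cek. For the class of rings with
a base of neighborhoods of zero of cardinality at most $\aleph_m$ whose
discrete modules have generators of type $\FP_n$, the conjecture is true
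if and only if $m\le n$. In type $\FP_\infty$ it is true in all
cardinalities, and the Gabriel--Roos duality extends to all locally
coperfect categories of this type. No finite type suffices for
the representation theorem: for every $n<\infty$ we construct a nonzero
locally coperfect category with generators of type $\FP_n$ that has no
nonzero exact coproduct-preserving functor to abelian groups.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By the Gabriel--Popescu theorem, every Grothendieck category is
a quotient of a module category. One may also ask when it is a full
subcategory of a module category closed under submodules, quotients,
and direct sums. Up to equivalence, such subcategories are the categories
$\sigma[M]$ of the book~\cite{Wis}. They are also the categories
$\discr\R$ of discrete right modules over topological rings~$\R$.
Here and below, a \emph{topological ring} is complete and separated, and
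its open right ideals form a base of neighborhoods of zero.

The classical answers involve chain conditions. A Grothendieck category
is \emph{locally coperfect} if it has finitely generated generators and
all descending chains of finitely generated subobjects terminate.
Gabriel~\cite{Gab} described the locally finite categories by means of
topological rings, and Roos~\cite{Ro} did so for the locally coherent,
locally coperfect ones. For module categories the same chain condition
needs no coherence assumption: by the theorems of Bass~\cite{Bas} and
Bj\"ork~\cite{Bj}, the category $\modr R$ is locally coperfect exactly
when the ring $R$ is left perfect.

Positselski and \v S\v tov\'\i\v cek~\cite{PS} brought these two subjects
together. They call $\R$ \emph{topologically left perfect} if its
topological Jacobson radical $\HH$ is topologically left T-nilpotent and
strongly closed, and $\R/\HH$ is topologically semisimple. They prove that
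this holds if and only if all flat left $\R$-contramodules are projective,
if and only if all left $\R$-contramodules have projective covers, and
that it implies local coperfectness of $\discr\R$
\cite[Theorems~14.1 and~14.4]{PS}. Their main conjecture amounts to
the converse.

\begin{conj}[{\cite[Conjecture~14.3]{PS}}] \label{conjecture}
If the category $\discr\R$ is locally coperfect, then $\R$ is
topologically left perfect.
\end{conj}

This is equivalent to a positive answer to the question of Angeleri
H\"ugel and Saor\'\i n~\cite{AS} whether a module that is
$\Sigma$-coperfect over its endomorphism ring has a perfect decomposition.
The main cases established in~\cite{PS}, each by a separate argument,
are those of commutative rings, of rings with a countable base of
neighborhoods of zero, and of rings for which $\discr\R$ is locally coherent.

The aim of this paper is to show that both the representation problem and
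the conjecture are governed by the homological finiteness conditions
$\FP_n$, \,$0\le n\le\infty$. A Grothendieck category is \emph{locally of
type\/ $\FP_n$} if it has a set of generators of type $\FP_n$
\cite{Gil,BGP}. For $n=0$ this means ``locally finitely generated'', which
every category $\discr\R$ is. For $n=1$ it means ``locally finitely
presentable''. The categories locally of type $\FP_\infty$ include all
module categories, all locally coherent categories, and the categories of
quasi-coherent sheaves on quasi-compact quasi-separated schemes with enough
vector bundles. Our first theorem involves no chain condition.

\begin{thm} \label{representation}
A Grothendieck category $\sC$ is locally of type\/ $\FP_\infty$ if and only
if $\sC\simeq\discr\R$ for a topological ring $\R$ having a base of open
right ideals $\I$ such that $\R/\I$ is of type\/ $\FP_\infty$ in $\modr\R$.
One can choose $\R$ so that $\discr\R$ is also closed under extensions
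in $\modr\R$.
\end{thm}

\begin{thm} \label{bass}
Conjecture~\textup{\ref{conjecture}} holds for $\R$ in each of
the following cases:
\begin{enumerate}
\item $\discr\R$ is locally of type\/ $\FP_\infty$;
\item for some $n<\infty$, the category $\discr\R$ is locally of type\/
$\FP_n$ and $\R$ has a base of neighborhoods of zero of cardinality at
most~$\aleph_n$.
\end{enumerate}
\end{thm}

Part~(1) covers both the discrete rings of Bass and the coherent case
\cite[Theorem~13.3]{PS}. The countable case~\cite[Theorem~12.4]{PS} is
part~(2) for $n=0$. Together, the two theorems yield a duality containing
the settings of Bass, Gabriel, and Roos. Let us call an exact
coproduct-preserving functor $\sC\rarrow\Ab$ a \emph{point} of~$\sC$.

\begin{thm} \label{duality}
Let $\sC$ be locally coperfect and locally of type\/ $\FP_\infty$.
Then $\sC\simeq\discr\R$ for some topological ring $\R$, and every such
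ring is topologically left perfect. The categories $\sC$ and $\R\contra$
determine each other: the projective left $\R$-contramodules form a category
equivalent to that of the points of $\sC$, and $\sC$ is equivalent to
the category of colimit-preserving functors $\R\contra\rarrow\Ab$.
\end{thm}

The hypotheses cannot be relaxed, either in the finiteness type or in
the cardinality.

\begin{thm} \label{sharpness}
Let $0\le n<\infty$.
\begin{enumerate}
\item There is a nonzero locally coperfect Grothendieck category, locally of
type\/ $\FP_n$, without nonzero points. In particular, it is not equivalent
to $\discr\R$ for any~$\R$.
\item There is a topological ring $\R$ with a base of neighborhoods of zero
of cardinality $\aleph_{n+1}$ such that $\discr\R$ is locally coperfect and
locally of type\/ $\FP_n$, but $\R$ is not topologically left perfect.
\end{enumerate}
\end{thm}

So Conjecture~\ref{conjecture} holds for all rings of type $\FP_n$ and
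weight at most $\aleph_m$ precisely when $m\le n$. We do not obtain
an intrinsic description of \emph{all} the categories $\discr\R$.

Let us indicate where the methods come from. Embedding a category by means
of a large projective pro-object is the idea behind the Freyd--Mitchell
theorem and its nonadditive versions due to Barr~\cite{Bar} and
Makkai~\cite{Mak}. For locally coherent categories, the bare equivalence in
Theorem~\ref{representation} is close to these results. Our pro-object is
built by a small object argument in the style of~\cite{ET}.
Theorem~\ref{bass} follows the plan of the proof
of~\cite[Theorem~12.4]{PS}, with the Mittag-Leffler lemma replaced by
a vanishing theorem for $\plim^1$ over uncountable posets. The induction on
cardinality used there goes back to Goblot~\cite{Gob}. Higher Mittag-Leffler
conditions of a different kind, which control $\plim^{n+1}$ in cofinality
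$\aleph_n$, were recently introduced in~\cite{LM}. Both counterexamples start
from Mitchell's nonvanishing theorem~\cite{Mit}, and the first one imitates
sheaves twisted by a gerbe. For the parallel problem about points of locally
finitely presentable toposes we refer to Di Liberti and Rogers~\cite{DR},
who also report a claimed counterexample in that setting.

\section{Preliminaries on Finiteness Conditions and Points}

We use the terminology of~\cite{PS} for topological rings and contramodules.
Throughout the paper, $\sC$ is a Grothendieck category.

For an object $X$ and a direct system $(Z_a)$ in $\sC$, consider the maps
$$
 \theta^j\colon\ilim_a\Ext^j_\sC(X,Z_a)\rarrow\Ext^j_\sC(X,\ilim_aZ_a).
$$
We say that $X$ is \emph{of type\/ $\FP_n$} if, for all direct systems,
$\theta^j$ is bijective for $j<n$ and injective for $j=n$. Type $\FP_\infty$
means type $\FP_n$ for all~$n$. Every object is of type $\FP_{-1}$, and we
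put $\infty-1=\infty$. The objects of type $\FP_0$ are the finitely
generated ones.

For $n\ge1$, the condition on $\theta^n$ follows from the others. Indeed,
embed $(Z_a)$ into a direct system of injectives $(E_a)$, and let
$Z\subset E$ be the direct limits. Then $\ilim_a\Ext^n(X,Z_a)$ is the cokernel
of $\Ext^{n-1}(X,E)\rarrow\Ext^{n-1}(X,E/Z)$, which embeds into
$\Ext^n(X,Z)$. So our definition agrees with that of~\cite{BGP}. A module is
of type $\FP_n$ if and only if it has a projective resolution that is
finitely generated in degrees $\le n$ \cite{Br}.

\begin{lem} \label{two-of-three}
Let $0\to X'\to X\to X''\to0$ be exact in~$\sC$.
\par\textup{(a)} If $X'$ and $X''$ are of type\/ $\FP_n$, then so is~$X$.
\par\textup{(b)} If $X'$ is of type\/ $\FP_{n-1}$ and $X$ is of type\/ $\FP_n$,
then $X''$ is of type\/ $\FP_n$.
\par\textup{(c)} If $X$ is of type\/ $\FP_{n-1}$ and $X''$ is of type\/ $\FP_n$,
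then $X'$ is of type\/ $\FP_{n-1}$.
\end{lem}

\begin{proof}
Apply the four lemma to the long exact sequences of $\Ext$.
\end{proof}

\begin{lem} \label{recognizing-FP}
Let $\sS_0\supset\dotsb\supset\sS_n$ be classes of finitely generated objects,
where $\sS_n$ generates $\sC$ and is closed under finite direct sums.
Suppose that, for $1\le m\le n$, the kernel of every epimorphism from
an object of $\sS_n$ to an object of $\sS_m$ lies in $\sS_{m-1}$.
Then the objects of $\sS_m$ are of type\/ $\FP_m$.
\end{lem}

\begin{proof}
By induction on $m\ge1$, we only have to show that $\theta^{m-1}$ is
surjective for $X\in\sS_m$. Put $Z=\ilim Z_a$ and take
$\xi\in\Ext^{m-1}(X,Z)$. Every epimorphism onto $X$ is dominated by
an epimorphism $Y\to X$ with $Y\in\sS_n$, whose kernel $K$ is of type
$\FP_{m-1}$.

If $m\ge2$, choose $Y$ so that $\xi$ vanishes on it. Then $\xi$ comes from
$\Ext^{m-2}(K,Z)=\ilim\Ext^{m-2}(K,Z_a)$. If $m=1$, choose $Y$ so that $Y\to Z$
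lifts to $\bigoplus Z_a$, and hence to some~$Z_a$. The finitely generated
object $K$ maps to zero in some $Z_b$, so $\xi$ factors through~$Z_b$.
\end{proof}

Inverse systems are indexed by directed posets. Such a system is
\emph{strict} if its transition morphisms are epimorphisms, and
\emph{pro-zero} if every term is the target of a zero transition morphism.
Elements of an inverse limit are called \emph{threads}. The functors
$\plim^p$ are computed by the usual complex of (normalized) cochains and
vanish on pro-zero systems~\cite{Jen}. We omit transition maps from formulas
with cochains.

To an inverse system $X=(X_i)$ in $\sC$ we assign the functor
$F_X=\ilim_i\Hom_\sC(X_i,{-})$. For any additive functor
$G\colon\sC\rarrow\Ab$ one has $\Hom(F_X,G)=\plim_iG(X_i)$.
Points of $\sC$ preserve all colimits, and the kernel of a surjective
morphism of points is a point.

\begin{lem} \label{recognizing-discr}
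Let $X$ be a strict system of finitely generated objects such that $F=F_X$ is
exact and faithful. Assume that all the projections
$\plim_jF(X_j)\rarrow F(X_i)$ are surjective. Then their kernels $\I_i$ form
a base of a topological ring structure on $\R=\End(F)^\rop=\plim_jF(X_j)$,
and $F$ induces an equivalence $\sC\simeq\discr\R$.
\end{lem}

\begin{proof}
Let $x_i\in F(X_i)$ be the class of the identity. The $i$-th projection is
$r\mapsto x_ir$. So $\I_i$ is a right ideal, $\R/\I_i=F(X_i)$, and
$\R=\plim\R/\I_i$. Every element of every $F(N)$ is an image of some $x_i$,
and therefore has an open annihilator. Applied to the elements $x_ir$, this
shows that left multiplications in $\R$ are continuous. Thus $\R$ is
a topological ring, and $F$ is an exact coproduct-preserving functor
$\sC\rarrow\discr\R$.

An $\R$-linear map $F(X_i)\rarrow F(N)$ is given by an element $y\in F(N)$
with $y\I_i=0$. Represent $y$ by $g\colon X_j\to N$ with $j\ge i$. Then $F(g)$
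vanishes on $\I_i/\I_j=F(\ker(X_j\to X_i))$, so $g$ factors through $X_i$ by
faithfulness. Hence $\Hom_\sC(X_i,N)=\Hom_\R(F(X_i),F(N))$.

The sum $N'$ of the images of all morphisms $X_i\to N$ satisfies
$F(N')=F(N)$, so the $X_i$ generate~$\sC$. Using presentations by coproducts
of the $X_i$, we see that $F$ is fully faithful. It is essentially
surjective because the modules $F(X_i)$ generate $\discr\R$.
\end{proof}

\section{Grothendieck Categories as Categories of Discrete Modules}

In this section we prove Theorem~\ref{representation}. Let $\sC$ be locally of
type $\FP_\infty$, and let $\sD$ be the class of its objects of type
$\FP_\infty$. It is closed under extensions and kernels of epimorphisms.
Fix an infinite cardinal $\lambda$ bounding the number of morphisms in
a skeleton of~$\sD$.

Let $\Xi$ be a poset of cardinality at most $\lambda$, not necessarily
directed, in which every element has finitely many predecessors. Consider
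a diagram $(X_\xi)_{\xi\in\Xi}$ in $\sC$ with morphisms $X_\xi\to X_\eta$ for
$\eta\le\xi$. For a finite lower set $s\subset\Xi$, put
$X_s=\plim_{\xi\in s}X_\xi$. We write $X_{<\xi}$ when
$s=\{\eta\mid\eta<\xi\}$. The diagram is a \emph{cell system} if every
morphism $X_\xi\to X_{<\xi}$ is an epimorphism whose kernel $D_\xi$ belongs
to~$\sD$.

If $\xi$ is maximal in $s$, then $X_s\to X_{s\setminus\{\xi\}}$ is a pullback of
$X_\xi\to X_{<\xi}$. So the $X_s$ form a strict system of objects of~$\sD$.
We denote the corresponding functor by~$F_X$. For a point $G$, we have
$\Hom(F_X,G)=\plim_{\xi\in\Xi}G(X_\xi)$.

\begin{lem} \label{lifting}
Let $X$ be a cell system and $G$ be a point.
\par\textup{(a)} Any thread of the groups $G(X_\xi)$ over a lower set of\/
$\Xi$ extends to a thread over\/~$\Xi$.
\par\textup{(b)} For a surjective morphism of points $G\to G'$, the map
$\Hom(F_X,G)\rarrow\Hom(F_X,G')$ is surjective.
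\end{lem}

\begin{proof}
Since $G(X_\xi)\to G(X_{<\xi})$ and $G(D_\xi)\to G'(D_\xi)$ are surjective,
so is the map
$$
 G(X_\xi)\rarrow G(X_{<\xi})\times_{G'(X_{<\xi})}G'(X_\xi).
$$
Moreover, $G(X_{<\xi})=\plim_{\eta<\xi}G(X_\eta)$. In both parts, we can
therefore choose the missing components by induction on the number of
predecessors of~$\xi$.
\end{proof}

Let $X'$ be the restriction of $X$ to a lower set $\Xi'$. The objects
$X''_s=\ker(X_s\to X_{s\cap\Xi'})$ come from a cell system $X''$ on $\Xi$,
as limits commute with kernels. Its kernels are $D_\xi$ for $\xi\notin\Xi'$
and zero for $\xi\in\Xi'$. We call $X''$ the \emph{complement} of~$X'$.
By Lemma~\ref{lifting}(a), for every point $G$ there are exact sequences
\begin{gather}
 0\rarrow F_{X'}\rarrow F_X\rarrow F_{X''}, \label{functor-sequence}\\
 0\rarrow\Hom(F_{X''},G)\rarrow\Hom(F_X,G)\rarrow\Hom(F_{X'},G)\rarrow0.
 \label{module-sequence}
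\end{gather}

A cell system is \emph{saturated} if every epimorphism $D\to X_s$ with
$D\in\sD$ is isomorphic over $X_s$ to a transition morphism $X_t\to X_s$.
Taking $s=\varnothing$, we see that every object of $\sD$ is then isomorphic
to some~$X_t$.

\begin{lem} \label{saturation}
Every cell system is the restriction of a saturated one to a lower set.
If $X$ is saturated, then $F_X$ is a faithful point.
\end{lem}

\begin{proof}
For every finite lower set $s$ and every isomorphism class of epimorphisms
$D\to X_s$ with $D\in\sD$, adjoin to $\Xi$ a new element $\eta$ whose set of
predecessors is $s$, and put $X_\eta=D$. This adds at most $\lambda$ elements
and gives a cell system. Repeat the step countably many times.

The functor $F_X$ is left exact and preserves coproducts. Given
an epimorphism $N'\to N$ and a morphism $X_s\to N$, there is a morphism
$D\to X_s\times_NN'$ with $D\in\sD$ such that $D\to X_s$ is an epimorphism.
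So $F_X$ is exact when $X$ is saturated. It is faithful because it contains
$\Hom_\sC(D,{-})$ for every $D\in\sD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{representation}]
``If'': apply Lemma~\ref{recognizing-FP}, taking for every $\sS_m$ the class of
discrete modules that are of type $\FP_\infty$ in $\modr\R$.

``Only if'': let $X$ be the disjoint union of $\lambda$ copies of a saturated
cell system. Then $F=F_X$ is a faithful point and $F^{(\lambda)}\cong F$.
By Lemmas~\ref{lifting}(a) and~\ref{recognizing-discr}, it induces
an equivalence $\sC\simeq\discr\R$, where $\R=\End(F)^\rop$ has a base of open
right ideals $\I_s$ with $\R/\I_s=F(X_s)$.

Let $Z$ be any saturated cell system. Each $Z_t$ is isomorphic to some~$X_s$.
By Lemma~\ref{lifting}(a), the class of the identity in $F_Z(Z_t)$ therefore
lies in the image of a morphism $F\to F_Z$. These classes generate $F_Z$, so
there is a surjection $F\cong F^{(\lambda)}\rarrow F_Z$. It splits by
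Lemma~\ref{lifting}(b). Thus $F_Z$ is a direct summand of~$F$.

For an arbitrary cell system $Y$, consider the right $\R$-module
$M_Y=\Hom(F_Y,F)$. Extend $Y$ to a saturated system $Z$, and let $Y''$ be
the complement. By~\eqref{module-sequence}, we have an exact sequence
\begin{equation} \label{syzygy}
 0\rarrow M_{Y''}\rarrow M_Z\rarrow M_Y\rarrow0,
\end{equation}
where $M_Z$ is a direct summand of~$\R$. By iteration, $M_Y$ is of type
$\FP_\infty$ in $\modr\R$. This applies to $\R/\I_s$, which is $M_Y$ for
the restriction $Y$ of $X$ to~$s$.

It remains to deal with extensions. For $N\in\sC$, consider the evaluation map
$$
 \varepsilon_Y\colon F_Y(N)\rarrow\Hom_\R(M_Y,F(N)).
$$
It is bijective whenever $F_Y$ is a direct summand of~$F$. Compare
the sequence~\eqref{functor-sequence} for $Y$, $Z$, $Y''$ with the sequence
obtained by applying $\Hom_\R({-},F(N))$ to~\eqref{syzygy}. We find first that
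$\varepsilon_Y$ is injective for all~$Y$. Injectivity of $\varepsilon_{Y''}$
then shows that $\varepsilon_Y$ is bijective.

Take for $Y$ the complement of $X|_s$ in $X$, so that $M_Y=\I_s$. An element
of $F_Y(N)$ is represented by a morphism $Y_t\to N$ with $t\supset s$, and
the corresponding map $\I_s\to F(N)$ factors through $F(Y_t)=\I_s/\I_t$.
So every $\R$-linear map from $\I_s$ to a discrete module has an open kernel.
Now let $L'\subset L$ be $\R$-modules with $L'$ and $L/L'$ discrete, and let
$x\in L$. Then $x\I_s\subset L'$ for some~$s$. The map $r\mapsto xr$ from
$\I_s$ to $L'$ has an open kernel, so $L$ is discrete.
\end{proof}

For any topological ring, the contratensor product defines a fully faithful
functor $N\mapsto N\odot_\R{-}$ from $\discr\R$ to the category of
colimit-preserving functors $\R\contra\rarrow\Ab$ \cite[Lemma~6.1]{PS}.

\begin{prop} \label{reflexive}
For the ring $\R$ constructed in the preceding proof, this functor is
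an equivalence.
\end{prop}

\begin{proof}
Each $D_\xi$ is isomorphic to some $X_s$, so the module $F(D_\xi)$ is generated
by one element~$d_\xi$. By Lemma~\ref{lifting}(a), there is a thread
$u_\xi\in\R=\plim_\eta F(X_\eta)$ with component $d_\xi$ at $\xi$ and
component $0$ at every $\eta\not\ge\xi$. As $u_\xi\in\I_t$ for $\xi\notin t$,
the family $(u_\xi)$ converges to zero.

Every $r\in\I_s$ can be written as $r=\sum_{\xi\notin s}u_\xi r_\xi$. Indeed,
put $r_\xi=0$ for $\xi\in s$ and proceed by induction on the number of
predecessors. The thread $r-\sum_{\eta<\xi}u_\eta r_\eta$ vanishes below $\xi$,
so its component at $\xi$ has the form $d_\xi r_\xi$.

Let $\Phi\colon\R\contra\rarrow\Ab$ preserve colimits, and let $N$ be the right
$\R$-module $\Phi(\R)$. The morphism $\R\to\R[[\Xi]]$ taking $1$ to
$\sum u_\xi\xi$ induces the map $N\to N^{(\Xi)}$, \ $x\mapsto(xu_\xi)$.
Given $x$, choose a finite lower set $s$ such that $xu_\xi=0$ for $\xi\notin s$.
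For $r\in\I_s$ as above, composing with the morphism $\R[[\Xi]]\to\R$, \
$\xi\mapsto r_\xi$, gives $xr=\sum xu_\xi r_\xi=0$. So $N$ is discrete.
The right exact functors $\Phi$ and $N\odot_\R{-}$ now agree on the full
subcategory of free contramodules, and hence they are isomorphic.
\end{proof}

\section{Inverse Limits in Locally Coperfect Categories}

In this section $\sC$ is locally coperfect and locally of type $\FP_n$, and
$0\le m\le n\le\infty$.

An inverse system $K$ in $\sC$ is \emph{essentially of type\/ $\FP_m$} if for
every $i$ there is $j\ge i$ such that $K_j\to K_i$ factors through an object of
type $\FP_m$. An \emph{$m$-pair} $(K,L)$ consists of such a system $K$ and
a subsystem $L$ for which all the quotients $K_i/L_i$ are semisimple.
The pair is \emph{strict} if both $K$ and $L$ are. Our goal is the following
theorem.

\begin{thm} \label{vanishing}
Let $F$ be a point and $(K,L)$ be an $m$-pair indexed by a poset~$I$.
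If $m<\infty$, assume that $|I|\le\aleph_m$. Then $\plim^1F(L_i)=0$.
If the pair is strict, then all the projections $\plim_jF(L_j)\rarrow F(L_i)$
are surjective.
\end{thm}

We need three lemmas.

\begin{lem} \label{bounded-top}
The semisimple quotients of a finitely generated object have bounded length.
\end{lem}

\begin{proof}
Otherwise, the chain condition provides a finitely generated object $X$ for
which the assertion fails, while it holds for all proper finitely generated
subobjects of~$X$. Having a semisimple quotient of length at least~$2$,
the object $X$ is a sum of two proper subobjects. These can be chosen finitely
generated. The sum of their bounds is a bound for $X$, a contradiction.
\end{proof}

\begin{lem} \label{stable-images}
For an $m$-pair $(K,L)$, the images of $K_j\to K_i$ and of $L_j\to L_i$
stabilize as $j$ grows. The stable images form a strict $m$-pair $(K',L')$.
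\end{lem}

\begin{proof}
For every $j\ge i$ there is $l\ge j$ such that a finitely generated subobject
of $K_i$ lies between the images of $K_l$ and~$K_j$. So these images stabilize
at a finitely generated subobject~$K'_i$.

Let $j$ be so large that the image of $K_j$ is~$K'_i$. If $K_l\to K_j$ factors
through an object of type $\FP_m$, then so does $K'_l\to K'_i$. Furthermore,
the quotient of $K'_i$ by the image of $L_j$ is a quotient of $K_j/L_j$, hence
semisimple. By Lemma~\ref{bounded-top}, the images of the $L_j$ stabilize, too.
Finally, stable images always form a strict system.
\end{proof}

\begin{lem} \label{kernel-pair}
Let $(K,L)$ be a strict $m$-pair indexed by $I$, where $m\ge1$. Let
$I'\subset I$ be a directed subset such that $K|_{I'}$ is essentially of
type\/ $\FP_m$. Then the objects
$$
 \widetilde K_{i,i'}=\ker(K_i\to K_{i'}),\qquad
 \widetilde L_{i,i'}=\ker(L_i\to L_{i'})
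$$
form an $(m-1)$-pair indexed by $\{(i,i')\in I\times I'\mid i\ge i'\}$.
\end{lem}

\begin{proof}
The quotient $\widetilde K_{i,i'}/\widetilde L_{i,i'}$ embeds into $K_i/L_i$,
so it is semisimple.

Fix $(i,i')$. Choose $j'\ge i'$ in $I'$ and a factorization
$K_{j'}\to Y'\to K_{i'}$ with $Y'$ of type $\FP_m$. Put
$Q=K_i\times_{K_{i'}}Y'$. Then $Q\to Y'$ is an epimorphism with kernel
$\widetilde K_{i,i'}$. Choose $j\in I$ above $i$ and $j'$, so that there is
a natural morphism $K_j\to Q$. Next choose $l\ge j$ and a factorization
$K_l\to Y\to K_j$ with $Y$ of type $\FP_m$. Since $Y'$ is finitely generated,
there is also a morphism $Y''\to Q$ with $Y''$ of type $\FP_m$ such that
$Y''\to Y'$ is an epimorphism.

By Lemma~\ref{two-of-three}(c), the kernel $Z$ of the epimorphism
$Y\oplus Y''\to Q\to Y'$ is of type $\FP_{m-1}$. It maps to
$\widetilde K_{i,i'}$. The composition $K_l\to Y\to Y'$ factors through
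$K_{j'}$, so it vanishes on $\widetilde K_{l,j'}$. Thus the transition morphism
$\widetilde K_{l,j'}\to\widetilde K_{i,i'}$ factors through~$Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
We argue by induction on $|I|$, for all $m$ at once. The system $L/L'$ in
Lemma~\ref{stable-images} is pro-zero, so we may assume that the pair is strict.
For countable $I$ both assertions are then classical.

Let $I$ be uncountable; then $m\ge1$. Choose an upper bound for every pair of
indices, and for every $i$ choose an index $j$ as in the definition of
a system essentially of type $\FP_m$. Write $I$ as the union of a continuous
well-ordered chain of subsets $I_\alpha$ of smaller cardinality, closed under
these two operations. We can place any given index $i$ in~$I_0$.
Put $T_\alpha=\plim_{j\in I_\alpha}F(L_j)$. By the induction hypothesis,
$\plim^1F(L)$ vanishes over each $I_\alpha$, and $T_0\to F(L_i)$ is surjective.

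Apply Lemma~\ref{kernel-pair} to $I_\alpha\subset I_{\alpha+1}$. The resulting
$(m-1)$-pair is indexed by a poset $J$ with $|J|<|I|$. In particular,
$|J|\le\aleph_{m-1}$ if $m$ is finite. So $\plim^1F(\widetilde L)=0$.
Pass to the limit over $J$ in the exact sequences
$$
 0\rarrow F(\widetilde L_{j,j'})\rarrow F(L_j)\rarrow F(L_{j'})\rarrow0.
$$
Both projections $J\to I_{\alpha+1}$ and $J\to I_\alpha$ are cofinal. We conclude
that $T_{\alpha+1}\to T_\alpha$ is surjective. As the chain is continuous,
every thread over $I_0$ extends to $I$, which proves the second assertion.

Let $(c_{jl})$ be a $1$-cocycle with values in $F(L)$. We construct a cochain
$b$ with $c_{jl}=b_l-b_j$ by transfinite induction. Suppose that $b$ is defined
on~$I_\alpha$. Choose any solution $b'$ on $I_{\alpha+1}$. The restriction of
$b-b'$ to $I_\alpha$ belongs to~$T_\alpha$. Lift it to $T_{\alpha+1}$ and add
the result to~$b'$. This extends $b$ to $I_{\alpha+1}$. At limit steps we take
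unions.
\end{proof}

\section{From Coperfectness to Topological Perfectness}

We can now prove the remaining positive results.

\begin{proof}[Proof of Theorem~\ref{bass}]
Put $n=\infty$ in case~(1). Assume that $\discr\R$ is locally coperfect, and
let $\I$ range over a base of open right ideals, of cardinality at most
$\aleph_n$ in case~(2). Put $K_\I=\R/\I$ and $L_\I=\rad(\R/\I)$.

Over our ring, the quotient of a discrete module by its radical is semisimple,
and a surjection of discrete modules is surjective on the radicals
\cite[Lemmas~12.9 and~12.10(b)]{PS}. Given $\I$, choose an epimorphism
$Y\to\R/\I$ with $Y$ of type $\FP_n$ and a preimage $y$ of $1+\I$.
Then $\R/\J\to\R/\I$ factors through $Y$ as soon as $y\J=0$. Hence $(K,L)$ is
a strict $n$-pair.

The limit $\plim L_\I\subset\R$ is the intersection of the open maximal right
ideals, that is, the topological Jacobson radical~$\HH$.
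By Theorem~\ref{vanishing} for the forgetful functor, $\HH$ maps onto
each~$L_\I$. So $\R/(\I+\HH)=K_\I/L_\I$ is a semisimple module.

For any set $X$, the functor $N\mapsto N[X]=N^{(X)}$ is a point as well.
Therefore $\plim^1L_\I[X]=0$, and the map
$$
 \R[[X]]=\plim_\I(\R/\I)[X]\rarrow\plim_\I\bigl(\R/(\I+\HH)\bigr)[X]
$$
is surjective. For a one-element set $X$, this says that $\R/\HH$ is complete.
For arbitrary $X$, it says that $\HH$ is strongly closed.

The semisimple modules $\R/(\I+\HH)$ generate the category of discrete
$\R/\HH$-modules. So $\R/\HH$ is topologically semisimple
\cite[Theorem~6.2]{PS}. Finally, $\HH$ is topologically left T-nilpotent
whenever all discrete right modules are coperfect
\cite[Corollary~7.7]{Pos}.
\end{proof}

\begin{cor}
Let $M$ be a left module that is $\Sigma$-coperfect over its endomorphism
ring $\R=\End(M)^\rop$, taken with the finite topology. Assume either that
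$\discr\R$ is locally of type\/ $\FP_\infty$, or that it is locally of type\/
$\FP_n$ and $M$ has at most $\aleph_n$ generators. Then $M$ has a perfect
decomposition.
\end{cor}

\begin{proof}
The annihilators of finite sets of generators form a base of neighborhoods
of zero in~$\R$. The category $\discr\R$ is locally coperfect
by~\cite[Lemma~12.3]{PS}. So $\R$ is topologically left perfect, which is
equivalent to the conclusion by~\cite[Theorem~10.4]{PS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{duality}]
The first assertion follows from Theorems~\ref{representation}
and~\ref{bass}. Let $\sC=\discr\R$, and let $F$ be the forgetful functor.
The functor $\mathfrak P\mapsto{-}\odot_\R\mathfrak P$ takes $\R[[X]]$ to
$F^{(X)}$, and $\Hom(F,F^{(X)})=\plim(\R/\I)[X]=\R[[X]]$. So it identifies
the projective contramodules with the direct summands of the points $F^{(X)}$.
We have to show that every point $G$ is such a summand.

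By Theorem~\ref{vanishing} for the pair $(K,K)$ with $K_\I=\R/\I$, the maps
$\Hom(F,G)\to G(\R/\I)$ are surjective. As the modules $\R/\I$ generate $\sC$,
there is a surjection $F^{(X)}\to G$. Its kernel $G'$ is a point.

For every $N\in\sC$, each element of $G(N)$ comes from $G(Y)$ along some
morphism $Y\to N$ with $Y$ of type $\FP_\infty$. Apply this also to kernels,
which $G$ preserves. It follows that the pairs $(Y,y)$, with $Y$ of type
$\FP_\infty$ and $y\in G(Y)$, form a cofiltered category, and that $G$ is
the colimit of the functors $\Hom_\sC(Y,{-})$ over it. Passing to a cofinal
directed poset~\cite[Theorem~1.5]{AR}, we obtain $G=F_Y$ for an inverse system
$(Y_i)$ of objects of type $\FP_\infty$. By Theorem~\ref{vanishing},
$\plim^1G'(Y_i)=0$. Hence $\Hom(G,F^{(X)})\to\Hom(G,G)$ is surjective, and
$G$ is a summand of~$F^{(X)}$.

An abelian category with enough projectives is determined by its projective
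objects. So $\R\contra$ depends only on~$\sC$. In proving the last assertion we
may therefore use the ring of Proposition~\ref{reflexive}, for which it is
already known.
\end{proof}

\section{Inverse Systems with Nonvanishing Derived Limits}

The rest of the paper is devoted to Theorem~\ref{sharpness}. Fix a field $k$
and an integer $n\ge0$. We will use the theorem of Goblot and
Mitchell~\cite{Gob,Mit}: on inverse systems of $k$-vector spaces over
a directed poset of cofinality $\aleph_m$, \,$m<\infty$, the functor
$\plim^{m+1}$ is nonzero and the functor $\plim^{m+2}$ is zero.
The next proposition trades cohomological degree for finiteness.

\begin{prop} \label{systems}
Let $d\ge1$ and $\kappa=\aleph_{n+d}$, and let $I$ be the poset of finite subsets
of~$\kappa$. There exist a $k$-algebra $A$ with nilpotent radical and
$A/\rad A=k^{n+1}$, and a strict system $(K_i)_{i\in I}$ of right $A$-modules,
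such that
\begin{enumerate}
\item $K_\varnothing=0$, and the kernels of all transition maps are of type\/
$\FP_{n-1}$;
\item the projections $\plim_jK_j\rarrow K_i$ are surjective;
\item $\plim^dK_i\ne0$;
\item the coordinate map $\plim^dK_i^{(\kappa)}\rarrow(\plim^dK_i)^\kappa$ is
not injective.
\end{enumerate}
\end{prop}

\begin{proof}
Put $q=n+d+1$ and choose a system of vector spaces $V$ with $\plim^qV\ne0$.
Let $W^j$ be the system equal to $V_j$ at all $i\subset j$, with identity
transition maps, and to zero elsewhere. It is pro-zero. The system
$W=\bigoplus_{j\in I}W^j$ maps onto $V$ and $\plim^q$ is right exact, so
$\plim^qW\ne0$.

Consider the split monomorphism $W\to W^{(I)}$ placing $W^j$ in the $j$-th
copy of~$W$. Each of its coordinates factors through a pro-zero system.
Since $|I|=\kappa$, the system $W$ satisfies (3) and~(4) with $q$ in place
of~$d$. Replacing the term $W_\varnothing$ by zero does not affect these
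properties, and we do so.

Here is the step that lowers the degree. Let $K'$ be a system with
$K'_\varnothing=0$, and let $Q$ be a module containing $E=\bigoplus_jK'_j$.
Put $\Pi_i=\prod_{\varnothing\ne j\subset i}Q$, with the projections as
transition maps. The maps $K'_i\to K'_j\subset Q$ embed $K'$ into~$\Pi$.
Put $K''=\Pi/K'$. The system $\Pi$ is a product of systems that are constant on
a set $\{i\mid i\supset j\}$ and zero elsewhere. So its higher derived limits
vanish and its limit maps onto each term. The system $\Pi^{(\kappa)}$ has
the same form. Consequently $K''$ is strict, satisfies~(2), and for $p\ge1$
there are isomorphisms
$$
 \plim^pK''\cong\plim^{p+1}K',\qquad
 \plim^pK''{}^{(\kappa)}\cong\plim^{p+1}K'{}^{(\kappa)}
$$
compatible with the coordinate maps.

Apply this step to $W$, with $Q=E$. We obtain a strict system $K^0$ over
$A_0=k$. Suppose that a strict system $K^m$ over $A_m$ has been constructed,
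with kernels of type $\FP_{m-1}$. Put $E=\bigoplus_jK^m_j$ and
$$
 A_{m+1}=\begin{pmatrix}k&E\\0&A_m\end{pmatrix},\qquad
 Q=\begin{pmatrix}k&E\end{pmatrix}.
$$
We view $A_m$-modules as $A_{m+1}$-modules. This preserves their finiteness
types, because $A_m$ is a cyclic projective right $A_{m+1}$-module. The module
$Q$ is cyclic projective, too, and contains~$E$. Let $K^{m+1}=\Pi/K^m$.
By the snake lemma, the kernel of a transition map of $K^{m+1}$ is the quotient
of a finite power of $Q$ by the corresponding kernel for~$K^m$. So it is of
type $\FP_m$. Take $A=A_n$ and $K=K^n$.
\end{proof}

\section{Grothendieck Categories without Points} \label{twisted-secn}

Let $\Lambda$ be a semiprimary $k$-algebra and $I$ be a directed poset with
least element~$\varnothing$. Let $(M_i)$ be a strict system of
$\Lambda$-$\Lambda$-bimodules with $M_\varnothing=0$ whose transition maps have
kernels of type $\FP_{n-1}$ as right modules. Consider the trivial square-zero
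extensions $B_i=\Lambda\ltimes M_i$. Finally, let
$z=(z_{ijl}\in M_i)_{i\le j\le l}$ be a normalized $2$-cocycle whose values
commute with~$\Lambda$. Thus $1+z_{ijl}$ is a central unit of~$B_i$.

A \emph{twisted diagram} $N$ consists of right $B_i$-modules $N_i$ and
$B_j$-linear maps $\varphi_{ji}\colon N_i\to N_j$ for $i\le j$, such that
$\varphi_{ii}$ is the identity and
$$
 \varphi_{lj}\varphi_{ji}(x)=\varphi_{li}\bigl(x(1+z_{ijl})\bigr).
$$
For a $B_i$-module $Y$, let $Y^{[i]}$ be equal to $Y$ at all $j\ge i$ and to zero
elsewhere, with $\varphi_{lj}(y)=y(1+z_{ijl})$. By the cocycle identity,
this is a twisted diagram, and $\Hom(Y^{[i]},N)=\Hom_{B_i}(Y,N_i)$. So
twisted diagrams form a Grothendieck category with generators $B_i^{[i]}$.

Call $N$ \emph{null} if every element of every $N_i$ is annihilated by
some~$\varphi_{ji}$. The null diagrams form a localizing subcategory.
Let $\sC_z$ be the quotient, which is a Grothendieck category. The rule
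$Y\mapsto Y^{[i]}$ induces faithful, exact, coproduct-preserving functors
$\iota_i\colon\modr B_i\rarrow\sC_z$.

For $i\le j$ and a $B_i$-module $Y$, consider the morphism $Y^{[j]}\to Y^{[i]}$
that is the identity at~$j$. At $l\ge j$, it is the multiplication by
$1+z_{ijl}$. It induces a natural isomorphism
$\alpha_{ij}\colon\iota_jY\to\iota_iY$, and
\begin{equation} \label{gerbe}
 \alpha_{ij}\alpha_{jl}=\alpha_{il}\circ\iota_l(1+z_{ijl}).
\end{equation}

\begin{lem} \label{twisted-finiteness}
The category $\sC_z$ is locally coperfect and locally of type\/ $\FP_n$.
\end{lem}

\begin{proof}
A subdiagram of $Y^{[i]}$ is an increasing family of submodules $Y_j\subset Y$.
It differs from $(\bigcup_jY_j)^{[i]}$ by a null diagram. So the subobjects of
$\iota_iY$ correspond bijectively to the submodules of~$Y$. As $B_i$ is
semiprimary, the generators $\iota_iB_i$ are finitely generated and satisfy
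the descending chain condition on finitely generated subobjects. Hence $\sC_z$
is locally coperfect (see~\cite[Section~13]{PS}).

The diagrams $Y'{}^{[i]}$ have no nonzero null subdiagrams. So any morphism
$\iota_iY\to\iota_iY'$ is represented by a morphism $U\to Y'{}^{[i]}$, where
$U\subset Y^{[i]}$ has null quotient. If $Y$ is finitely generated, then $U_j=Y$
for some $j$, and our morphism comes from a module map $Y\to Y'$.

Next we check that restriction along $B_j\to B_i$ preserves type $\FP_m$ for
$m\le n$. By Lemma~\ref{two-of-three}(b) and induction, restriction along
a surjection of rings $B\to B'$ preserves type $\FP_m$ whenever $B'$ is of type
$\FP_m$ over~$B$. If $\Lambda$ is of type $\FP_{m-1}$ over $B_j$, where $m\le n$,
then so is $M_j$, and hence $\Lambda=B_j/M_j$ is of type $\FP_m$. Thus $\Lambda$
is of type $\FP_n$ over~$B_j$. The $\Lambda$-module $\ker(M_j\to M_i)$ is
therefore of type $\FP_{n-1}$ over $B_j$, and $B_i$ is of type $\FP_n$
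over~$B_j$.

Let $\sS_m$ consist of the objects isomorphic to $\iota_iY$ for some $i$ and some
$B_i$-module $Y$ of type $\FP_m$. By the last two paragraphs, any two such
objects and any morphism between them come from a single category $\modr B_i$,
with the finiteness types preserved. So Lemma~\ref{recognizing-FP} applies.
\end{proof}

\begin{lem} \label{obstruction}
If $\sC_z$ has a nonzero point, then there is an element
$a\in\Lambda\setminus\rad\Lambda$ for which $za$ is a coboundary.
\end{lem}

\begin{proof}
Let $F$ be a nonzero point. Then $F\iota_i\cong{-}\ot_{B_i}P_i$, where
$P_i=F(\iota_iB_i)$ is a flat left $B_i$-module. The $\alpha_{ij}$ induce
isomorphisms $B_i\ot_{B_j}P_j\cong P_i$, and hence surjections
$\psi_{ij}\colon P_j\to P_i$. By~\eqref{gerbe},
$$
 \psi_{ij}\psi_{jl}=(1+z_{ijl})\psi_{il}.
$$
Put $P=P_\varnothing$. By flatness, the kernel of $\psi_{\varnothing i}$ is
$M_iP_i\cong M_i\ot_\Lambda P$. Since $z_{\varnothing ij}=0$, the maps $\psi_{ij}$
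restrict to the obvious transition maps between these kernels.

Given $x\in P$, choose preimages $x_i\in P_i$ and put
$b_{ij}=\psi_{ij}(x_j)-x_i\in M_i\ot_\Lambda P$. Then
$$
 b_{jl}-b_{il}+b_{ij}=(\psi_{ij}\psi_{jl}-\psi_{il})(x_l)=z_{ijl}\ot x.
$$
So $z\,\ell(x)$ is a coboundary for every $\Lambda$-linear map
$\ell\colon P\to\Lambda$.

Some $P_i$ is nonzero and $M_i^2=0$, so $P\ne0$. Being flat over a semiprimary
ring, $P$ is projective. As $P\ne(\rad\Lambda)P$, there are $x$ and $\ell$ with
$\ell(x)\notin\rad\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{sharpness}(1)}]
Take $A$ and $K$ from Proposition~\ref{systems} with $d=2$. Let $c$ be
a normalized $2$-cocycle with values in $K$ that is not a coboundary.
Put $S=A/\rad A$, and let $e_0,\dotsc,e_n$ be the primitive idempotents of~$S$.

The algebra $\Lambda=A\ltimes(A\ot_kS)$ is semiprimary with
$\Lambda/\rad\Lambda=S$, and it is free as a left $A$-module. So
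the right $\Lambda$-modules
$$
 K_i\ot_A\Lambda=K_i\oplus(K_i\ot_kS)
$$
form a strict system with kernels of type $\FP_{n-1}$. On the submodule
$K_i\ot_kS$, the algebra $\Lambda$ acts through the factor~$S$. Put
$M_i=S\ot_k(K_i\ot_A\Lambda)$, with the left action of $\Lambda$ on the first
factor, and
$$
 z=\sum\nolimits_{p=0}^ne_p\ot c\ot e_p.
$$
If $a\in\Lambda$ has the image $\sum a_pe_p$ in $S$, then
$az=za=\sum_pa_p\,e_p\ot c\ot e_p$. In particular, the category $\sC_z$ is
defined, and Lemma~\ref{twisted-finiteness} applies to it.

As a system of vector spaces, each $e_p\ot K\ot e_p\cong K$ is a direct summand
of~$M$. So $za$ is a coboundary only when all the $a_p$ vanish, that is, when
$a\in\rad\Lambda$. By Lemma~\ref{obstruction}, the category $\sC_z$ has no
nonzero points. On the other hand, the forgetful functor is a faithful point
of any category $\discr\R$.
\end{proof}

\section{Optimality of the Cardinality Bound}

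In the previous section the category was twisted by a $2$-cocycle. Now we keep
the category untwisted and twist a point of it by a $1$-cocycle.

\begin{proof}[Proof of Theorem~\textup{\ref{sharpness}(2)}]
Take $A$ and $K$ from Proposition~\ref{systems} with $d=1$, so that
$\kappa=\aleph_{n+1}$. Apply the construction of Section~\ref{twisted-secn} to
$\Lambda=k\times A$, \,$M_i=K_i$, and $z=0$. Then
$$
 B_i=\begin{pmatrix}k&K_i\\0&A\end{pmatrix},
$$
and the topological ring $\B=\plim B_i$ maps onto every~$B_i$. The direct limit
functor from diagrams to $\discr\B$ is exact, and its kernel consists of
the null diagrams. It has a fully faithful right adjoint, which assigns to
a module the diagram of its largest $B_i$-submodules. So $\sC_0\simeq\discr\B$
\cite[Chapter~III, \S2]{Gab}. By Lemma~\ref{twisted-finiteness}, this category
is locally coperfect and locally of type $\FP_n$.

Let $e_1$, $e_2\in\B$ be the diagonal idempotents, and consider the points
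$F_p(N)=Ne_p$. The subgroup $Ne_2$ is a submodule of $N$ on which $\B$ acts
through~$A$. The quotient $N/Ne_2$ is a direct sum of copies of the simple
module $S_1=e_1B_\varnothing$. Putting $P_i=e_1B_i=k\oplus K_i$, we have
$F_1=\ilim\Hom(P_i,{-})$ and $F_2=\Hom(A,{-})$.

By Proposition~\ref{systems}(4), there is a $1$-cocycle
$c_{ij}=(c_{ij}^\alpha)_{\alpha<\kappa}\in K_i^{(\kappa)}$ that is not
a coboundary, while every $c^\alpha$ is a coboundary. Consider the pairs $(j,t)$,
where $j\in I$ and $t\subset\kappa$ is a finite set containing the supports of
$c_{ij}$ for all $i\le j$. They form a directed poset of cardinality~$\kappa$.
Put $X_{j,t}=P_j\oplus A^t$, with the transition maps
$$
 X_{j,t}\rarrow X_{i,s},\qquad
 (x,a)\longmapsto\Bigl(\bar x+\sum\nolimits_{\alpha\in t}c_{ij}^\alpha a_\alpha,\
 a|_s\Bigr),
$$
where $\bar x$ is the image of $x$ in~$P_i$. This is a strict inverse system
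by the cocycle identity. The split exact sequences
$0\to P_j\to X_{j,t}\to A^t\to0$ give an exact sequence of functors
\begin{equation} \label{twisted-point}
 0\rarrow F_2^{(\kappa)}\rarrow F\rarrow F_1\rarrow0,\qquad F=F_X.
\end{equation}
In particular, $F$ is a faithful point.

The sequence~\eqref{twisted-point} does not split. Indeed, let $f_i\in F(P_i)$
be the class of the projection $X_{i,s}\to P_i$. It lifts the class of
the identity in $F_1(P_i)$, and $f_i-f_j=c_{ij}$ in $F(P_i)$. A splitting would
be a thread $(f_i+b_i)$ with $b_i\in F_2^{(\kappa)}(P_i)=K_i^{(\kappa)}$.
This would give $c_{ij}=b_j-b_i$.

Let us check the surjectivity assumption of Lemma~\ref{recognizing-discr}.
The space $F(X_{i,s})$ is an extension of $F_1(X_{i,s})=k$ by
$(K_i\oplus A^s)^{(\kappa)}$. The identity endomorphism of $F$ gives a thread
lifting $1\in k$. So it suffices to show that the $A$-linear map
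$$
 \plim_{(j,t)}(K_j\oplus A^t)\rarrow K_i\oplus A^s
$$
is surjective. Its image contains $K_i$ by Proposition~\ref{systems}(2).
For $\alpha\in s$, write $c^\alpha_{jl}=b_j-b_l$ with $b_j\in K_j$, and let
$\delta_\alpha$ be the $\alpha$-th basis vector. The elements
$(b_j,\delta_\alpha)$ form a thread over the cofinal set of pairs $(j,t)$ with
$\alpha\in t$. This proves the surjectivity. Hence $\R=\End(F)^\rop$ is
a topological ring with a base of cardinality at most $\kappa$, and
$\discr\R\simeq\discr\B$.

Suppose that $\R$ is topologically left perfect. Then $\R/\HH$ is a product of
matrix rings indexed by the simple discrete modules, and idempotents lift
modulo~$\HH$ \cite[Theorem~6.2 and Lemma~8.1]{PS}. So there is an idempotent
$e\in\R$ acting as the identity on $F(S_1)$ and as zero on $F(S')$ for all
other simple modules~$S'$. The direct summand $Fe$ of $F$ is a point. As $A$ is
semiprimary, it vanishes on all $A$-modules.

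For any $N$, the value of~\eqref{twisted-point} at $N$ is the sequence
$$
 0\rarrow F(Ne_2)\rarrow F(N)\rarrow F(N/Ne_2)\rarrow0.
$$
The idempotent $e$ acts as zero on the left-hand term and as the identity on
the right-hand one. So it splits~\eqref{twisted-point}, a contradiction.
By Theorem~\ref{bass}(2), the ring $\R$ has no base of cardinality less
than~$\aleph_{n+1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
J.~Ad\'amek, J.~Rosick\'y.
\emph{Locally presentable and accessible categories}.
Cambridge University Press, 1994.

\bibitem{AS}
L.~Angeleri H\"ugel, M.~Saor\'\i n.
Modules with perfect decompositions.
\emph{Math.\ Scand.} \textbf{98} (2006), 19--43.

\bibitem{Bar}
M.~Barr.
Representation of categories.
\emph{J.~Pure Appl.\ Algebra} \textbf{41} (1986), 113--137.

\bibitem{Bas}
H.~Bass.
Finitistic dimension and a homological generalization of semi-primary rings.
\emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{95} (1960), 466--488.

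\bibitem{Bj}
J.-E.~Bj\"ork.
Rings satisfying a minimum condition on principal ideals.
\emph{J.~reine angew.\ Math.} \textbf{236} (1969), 112--119.

\bibitem{BGP}
D.~Bravo, J.~Gillespie, M.~A.~P\'erez.
Locally type $\FP_n$ and $n$-coherent categories.
arXiv:1908.10987.

\bibitem{Br}
K.~S.~Brown.
Homological criteria for finiteness.
\emph{Comment.\ Math.\ Helv.} \textbf{50} (1975), 129--135.

\bibitem{DR}
I.~Di Liberti, M.~Rogers.
Topoi with enough points.
arXiv:2403.15338.

\bibitem{ET}
P.~C.~Eklof, J.~Trlifaj.
How to make Ext vanish.
\emph{Bull.\ London Math.\ Soc.} \textbf{33} (2001), 41--51.

\bibitem{Gab}
P.~Gabriel.
Des cat\'egories ab\'eliennes.
\emph{Bull.\ Soc.\ Math.\ France} \textbf{90} (1962), 323--448.

\bibitem{Gil}
J.~Gillespie.
Models for homotopy categories of injectives and Gorenstein injectives.
arXiv:1502.05530.

\bibitem{Gob}
R.~Goblot.
Sur les d\'eriv\'es de certaines limites projectives. Applications aux modules.
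\emph{Bull.\ Sci.\ Math.} \textbf{94} (1970), 251--255.

\bibitem{Jen}
C.~U.~Jensen.
\emph{Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs applications en
th\'eorie des modules}.
Lecture Notes in Math.\ 254, Springer, 1972.

\bibitem{LM}
C.~Lambie-Hanson, R.~Momblona Rodr\'\i guez.
Generalized Mittag-Leffler conditions and vanishing of higher derived limits.
arXiv:2612.24255.

\bibitem{Mak}
M.~Makkai.
Full continuous embeddings of toposes.
\emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{269} (1982), 167--196.

\bibitem{Mit}
B.~Mitchell.
The cohomological dimension of a directed set.
\emph{Canad.\ J.~Math.} \textbf{25} (1973), 233--238.

\bibitem{Pos}
L.~Positselski.
Contramodules over pro-perfect topological rings.
\emph{Forum Math.} \textbf{34} (2022), 1--39.

\bibitem{PS}
L.~Positselski, J.~\v S\v tov\'\i\v cek.
Topologically semisimple and topologically perfect topological rings.
\emph{Publ.\ Mat.} \textbf{66} (2022); arXiv:1909.12203.

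\bibitem{Ro}
J.-E.~Roos.
Locally Noetherian categories and generalized strictly linearly compact rings.
Applications.
In: \emph{Category theory, homology theory and their applications~II},
Lecture Notes in Math.\ 92, Springer, 1969, 197--277.

\bibitem{Wis}
R.~Wisbauer.
\emph{Foundations of module and ring theory}.
Gordon and Breach, 1991.

\end{thebibliography}

\end{document}
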